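\documentclass[aps,prd,onecolumn,notitlepage,10pt]{revtex4-1}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title{Master functions of arbitrary order for Reissner-Nordstr\"om black hole perturbations and their algebraic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu and Zeng classified the master functions of a charged black hole with cosmological constant that contain at most first derivatives of the perturbation, in a single harmonic and parity. We remove these restrictions. For multipoles $\ell\ge2$, every master function of finite order is gauge invariant and is a sum of time derivatives of Darboux--Crum transforms of the Zerilli-Moncrief functions. Different multipoles or channels can occur in the same sum if and only if $|Q|=M$. In that case an explicit second-order operator links the electromagnetic multipole $\ell$ to the gravitational multipole $\ell+1$. We also determine all globally regular potentials of the first-order Darboux branches, which had been left open. Finally, outside an explicit set of parameters of measure zero, we prove that each multipole has exactly four master potentials algebraic in $r$ when $\Lambda\neq0$, and exactly eight when $\Lambda=0$, whatever the derivative order.
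\end{abstract}

\maketitle

\section{Introduction}

Since the first detection of a black hole merger \cite{LIGO}, the ringdown of the remnant has been accessible to observation. Its interpretation rests on perturbation theory, in which quasinormal modes (QNMs) and scattering amplitudes are computed from wave equations in one space dimension \cite{Berti}. It is therefore useful to know how many such master equations a black hole has, and which of them can be written in closed form.

Regge, Wheeler, and Zerilli found the master equations of the Schwarzschild solution \cite{RW,Zerilli70}. Zerilli and Moncrief treated the Reissner-Nordstr\"om (RN) solution \cite{Zerilli74,Moncrief}, and a cosmological constant was included in Refs.~\cite{MellorMoss,KI,JRR}. Chandrasekhar related the two parities \cite{Chandra} by what is now recognized as a Darboux transformation \cite{GJK}. Anderson and Price used intertwining operators to look for further equivalent potentials \cite{AP}. Closed-form solutions of perturbation equations have been studied with the Kovacic algorithm \cite{Kovacic,CouchHolder,Melas}, and rational maps between Regge-Wheeler equations by Khavkine \cite{Khavkine}.

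Lenzi and Sopuerta posed the problem of finding all master functions, and solved it in vacuum for functions containing at most first derivatives of the perturbation \cite{LS1,LS2}. Liu and Zeng solved it for charged black holes \cite{LZ}. They found two standard and two Darboux branches in each parity. The Darboux potentials obey a nonlinear differential equation, of which they gave one globally regular solution per branch, and they asked whether there are others. More recent work has identified the vacuum Darboux transformations with canonical transformations \cite{Ham1,Ham2} and has characterized the first-order differential observables that are intertwiners \cite{Subhash}. Three questions remain. What are the master functions when derivatives of any order are allowed? Which Darboux potentials are regular outside the horizon? Which master potentials are algebraic functions of $r$, as the classical ones are?

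We answer the first two questions for every charged black hole in this family, and the third for generic parameters. There are four steps. (i) We reduce a master function of any order to ordinary differential operators that intertwine two potentials. (ii) We show that an intertwiner between two odd-parity RN potentials is governed by a polynomial of degree two in $1/r$, independently of its order. This turns the classification into a finite calculation. (iii) We find the regular Darboux potentials by a positivity argument. (iv) We find the algebraic potentials by combining monodromy with a limit to the Maxwell field on the Schwarzschild background. The general theory of intertwiners that we use is standard \cite{Crum,AS,DT}. The main new ingredients are steps (ii) and (iv).

Section \ref{sec:reduction} fixes the notation and states the known results that we need. Section \ref{sec:class} classifies the master functions. Section \ref{sec:darboux} treats regular and algebraic potentials, and Sec.~\ref{sec:concl} concludes. We use geometric units and consider only the multipoles $\ell\ge2$.

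\section{Reduction of Black-Hole Perturbations}
\label{sec:reduction}

The background is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda}{3}r^2,\qquad
A_\mu dx^\mu=-\frac{Q}{r}\,dt,
\end{equation}
with $M>0$ and $Q\neq0$. We assume that there is an event horizon $r_+$. The \emph{exterior} is the static region between $r_+$ and the cosmological horizon or infinity. The tortoise coordinate $x$ satisfies $dx/dr=1/f$. We set
\begin{equation}
u=\frac1r,\qquad F(u)=u^2f=Q^2u^4-2Mu^3+u^2-\frac{\Lambda}{3},\qquad \partial_x=-F\partial_u .
\end{equation}
A prime always denotes $\partial_u$. For a potential $V$ we write $H[V]=-\partial_x^2+V$. A \emph{solution at $z$} is a nonzero function $\varphi$ with $(H[V]+z)\varphi=0$.

Let $L=\ell(\ell+1)$ and $\mu^2=L-2$. A \emph{channel} is a pair $c=(\ell,q)$, where $q$ is a root of
\begin{equation}
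q^2-6Mq=4\mu^2Q^2 .
\label{eq:q}
\end{equation}
The other root, $p=6M-q$, is the parameter of Ref.~\cite{LZ}. We call the channel gravitational if $q>6M$ and electromagnetic if $q<0$. Note that $q$ determines $\ell$. The odd- and even-parity Zerilli-Moncrief potentials are
\begin{equation}
V_c^-=FU_c,\qquad U_c=L-qu+4Q^2u^2,\qquad V_c^+=V_c^-+2W_x ,
\end{equation}
where
\begin{equation}
W=\sigma+\frac{qF}{\eta},\qquad \sigma=\frac{\mu^2L}{2q},\qquad \eta=\mu^2+qu .
\end{equation}
These are the potentials $V_1$ and $V_3$ of Ref.~\cite{LZ}. At the horizon $F'\le0$, which gives $4Q^2<6Mr_+$. Since $pq=-4\mu^2Q^2$ and the positive root exceeds $6M$, both $\mu^2+qu$ and $\mu^2+pu$ are positive for $r\ge r_+$.

We expand the complexified metric and electromagnetic-potential perturbations in spherical harmonics, without fixing a gauge. A \emph{local operator} is a linear differential operator in $t$ and $r$, of finite order, whose coefficients are smooth functions of $r$. Our only input from the linearized Einstein--Maxwell equations is the standard reduction \cite{Moncrief,KI,JRR}, in the following form. For each label $\alpha=(\ell,m,q,\pm)$ with $\ell\ge2$ there is a function $\psi_\alpha$, obtained from the harmonic coefficients by local operators, that satisfies
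\begin{equation}
(\partial_t^2+H[V_\alpha])\psi_\alpha=0,\qquad V_\alpha=V_c^\pm .
\label{eq:ZM}
\end{equation}
The $\psi_\alpha$ can be prescribed as arbitrary and independent solutions of these equations. The perturbation is recovered from them by local operators, up to a gauge transformation. Expressions for the $\psi_\alpha$ in a general gauge are given in Ref.~\cite{LZ}, and the reconstruction formulas in Eq.~(3.7) and Appendix C of Ref.~\cite{JRR}.

We also recall the Darboux step. Let $\varphi$ be a solution at $z_0$, called the seed, and put $w=\varphi_x/\varphi$ and $D=\partial_x-w$. With $D^{\rm t}=-\partial_x-w$ the formal transpose,
\begin{equation}
D^{\rm t}D=H[V]+z_0,\qquad DD^{\rm t}=H[V-2w_x]+z_0 .
\end{equation}
For $z\ne z_0$, the operator $D$ maps the solutions at $z$ for $V$ bijectively onto those for $V-2w_x$. At $z_0$ the new solutions are spanned by
\begin{equation}
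\frac1\varphi,\qquad \frac1\varphi\int\varphi^2dx ,
\label{eq:newsol}
\end{equation}
and the seed $1/\varphi$ undoes the step.

Finally, for the potential $V_c^-$ and $z=s^2$, the substitution $\varphi=e^{sx}y$ gives
\begin{equation}
(Fy')'-2sy'-U_c\,y=0 .
\label{eq:y}
\end{equation}
Inserting $y=u+b$ shows that a polynomial solution of degree one exists exactly when $b=\mu^2/q$ and $s=-\sigma$. It gives the algebraically special solution \cite{Chandra}
\begin{equation}
\chi=e^{-\sigma x}\eta .
\end{equation}
Since $\chi_x/\chi=-W$, the step with seed $\chi$ takes $V_c^-$ to $V_c^+$.

\section{Classification of Master Functions and Equations}
\label{sec:class}

We work on any open radial interval in the exterior and make three assumptions. (i) The master function $\Psi$ is a finite sum of local operators applied to harmonic coefficients with $\ell\ge2$. (ii) It does not vanish on all solutions of the linearized equations. (iii) For some smooth function $V(r)$, called a \emph{master potential}, every solution satisfies
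\begin{equation}
(\partial_t^2+H[V])\Psi=0 .
\label{eq:master}
\end{equation}
There is no bound on the derivative order, and different harmonics and parities may be combined.

\subsection{Reduction to intertwining operators}

Consider a pure-gauge perturbation generated by one harmonic coefficient $\xi(t,r)$ of a gauge vector or gauge function. Then $\Psi=\sum_{k\le n}G_k\partial_t^k\xi$, where the $G_k$ are differential operators in $r$. Since $\xi$ is arbitrary, Eq.~\eqref{eq:master} is an operator identity. Its coefficient of $\partial_t^{n+2}$ is $G_n$, so all the $G_k$ vanish by induction. Hence $\Psi$ is gauge invariant.

We can therefore express $\Psi$ through the $\psi_\alpha$. Removing second time derivatives with Eq.~\eqref{eq:ZM} gives
\begin{equation}
\Psi=\sum_\alpha\big(T_{\alpha0}\,\psi_\alpha+T_{\alpha1}\,\partial_t\psi_\alpha\big),
\label{eq:T01}
\end{equation}
where the $T_{\alpha i}$ are ordinary differential operators. Take one $\psi_\alpha=e^{\pm st}\varphi$, with $\varphi$ a solution at $s^2\neq0$, and set the others to zero. Equation \eqref{eq:master} becomes $(E_0\pm sE_1)\varphi=0$, where $E_i=H[V]T_{\alpha i}-T_{\alpha i}H[V_\alpha]$. Each $E_i$ thus has an infinite-dimensional kernel on every subinterval, and so vanishes.

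We call a nonzero ordinary differential operator $T$ an \emph{intertwiner} from $V_0$ to $V$ if
\begin{equation}
TH[V_0]=H[V]T ,
\label{eq:int}
\end{equation}
and we then write $V_0\sim V$. We have shown that every nonzero $T_{\alpha i}$ is an intertwiner from $V_\alpha$ to $V$. Composition and transposition show that $\sim$ is an equivalence relation. If $T$ has order $N$, the terms of order $N+1$ in Eq.~\eqref{eq:int} show that its leading coefficient is constant.

Since $V_c^+\sim V_c^-$, the central problem is to find all intertwiners between two odd-parity potentials.

\subsection{Intertwiners between channels}
\label{sec:channels}

Let $T$ be an intertwiner from $V_0=V_c^-$ to $V=V_{\tilde c}^-$, where $\tilde c=(\tilde\ell,\tilde q)$ may equal $c$. Repeated division gives a unique expansion
\begin{equation}
T=\sum_k(A_k+B_k\partial_x)(-H[V_0])^k .
\end{equation}
On a solution at $z$ we have $T\varphi=A\varphi+B\varphi_x$, with $A=\sum A_kz^k$ and $B=\sum B_kz^k$. Equation \eqref{eq:int} holds if and only if, identically in $z$,
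\begin{equation}
2A_x+B_{xx}=(V-V_0)B,\qquad
A_{xx}+2(V_0+z)B_x+(V_0)_xB=(V-V_0)A .
\end{equation}
Define $C=A+B_x/2$ and
\begin{equation}
d=U_{\tilde c}-U_c=\tilde L-L-(\tilde q-q)u,\qquad
\Sigma=U_{\tilde c}+U_c=\tilde L+L-(\tilde q+q)u+8Q^2u^2 .
\end{equation}
Passing to the variable $u$ and dividing by $F$, we obtain
\begin{align}
2C'&=-d\,B,
\label{eq:C}\\
\big(F(FB')'\big)'-2F\Sigma B'-(F\Sigma)'B-4zB'&=2d\,C .
\label{eq:B}
\end{align}

First, $B$ and $C=\sum C_kz^k$ are polynomials in $u$. Indeed, the coefficient of $z^{k+1}$ in Eq.~\eqref{eq:B} expresses $B_k'$ through $B_{k+1}$, its derivatives, and $C_{k+1}$, with polynomial coefficients. Equation \eqref{eq:C} then gives $C_k'$. All coefficients vanish for large $k$, so the claim follows by descending induction.

If $B=0$, then $C$ is independent of $u$ and nonzero, so $d=0$. In this case $\tilde c=c$, and $T$ is a polynomial in $H[V_c^-]$.

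Suppose now that $B\neq0$, and let $k$ be its degree in $u$. Dividing $B$ and $C$ by a polynomial in $z$, we make $B$ monic in $u$. By Eq.~\eqref{eq:C}, the right side of Eq.~\eqref{eq:B} has degree at most $k+3$. On the left side, the coefficient of $u^{k+5}$ is
\begin{equation}
Q^4\big[k(k+3)(k+6)-16(k+3)\big]=Q^4(k+3)(k+8)(k-2).
\label{eq:indicial}
\end{equation}
Hence $k=2$, whatever the order of $T$. Write $B=u^2+b_1u+b_0$. The coefficient of $u^6$ in Eq.~\eqref{eq:B} is $9Q^2(q+\tilde q-12M-4Q^2b_1)$, so
\begin{equation}
b_1=\frac{q+\tilde q-12M}{4Q^2}.
\label{eq:b1a}
\end{equation}
In the coefficient of $u^5$, the unknown $b_0$ appears with the factor $-48Q^4$, and no other term depends on $z$. Therefore $B$ is independent of $z$, and $C$ depends on $z$ only through its integration constant.

Differentiating Eq.~\eqref{eq:B} with respect to $z$ now shows that $B'=2u+b_1$ is a constant multiple of $d$. Thus $\tilde q\neq q$. Equation \eqref{eq:q} gives $4Q^2(\tilde L-L)=(\tilde q-q)(q+\tilde q-6M)$, so
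\begin{equation}
b_1=-\frac{2(\tilde L-L)}{\tilde q-q}=-\frac{q+\tilde q-6M}{2Q^2}.
\label{eq:b1b}
\end{equation}
Comparing Eqs.~\eqref{eq:b1a} and \eqref{eq:b1b}, we find
\begin{equation}
q+\tilde q=8M,\qquad b_1=-M/Q^2 .
\label{eq:8M}
\end{equation}

Next put $v=u-M/(2Q^2)$. Then $B$, $\Sigma$, and $C$ are even in $v$, and $d$ is odd. The function $F$ is an even polynomial in $v$ plus $\gamma v$, where
\begin{equation}
\gamma=\frac{M}{Q^2}\Big(1-\frac{M^2}{Q^2}\Big).
\end{equation}
Only the terms linear in $\gamma$ contribute to the even part of Eq.~\eqref{eq:B}. Their coefficient of $v^4$ is $(70-32-24)Q^2\gamma=14Q^2\gamma$. Hence $|Q|=M$. The roots of Eq.~\eqref{eq:q} are then $2(\ell+2)M$ and $-2(\ell-1)M$. Up to exchanging the two channels, Eq.~\eqref{eq:8M} leaves only
\begin{equation}
c=\big(\ell,\,-2(\ell-1)M\big),\qquad \tilde c=\big(\ell+1,\,2(\ell+3)M\big).
\label{eq:pair}
\end{equation}

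An intertwiner does exist for this pair. Choose units with $M=|Q|=1$, and set
\begin{equation}
j=\ell+1,\qquad \beta=\frac{1-j^2}{4},\qquad \zeta=u(u-1).
\end{equation}
Then $\zeta'^2=4\zeta+1$, $F=\zeta^2-\Lambda/3$, $\Sigma=2j^2+8\zeta$, and $d=-2j\zeta'$. The functions
\begin{equation}
B=\zeta+\beta,\qquad C=\frac j2(F+2\beta\zeta)+\frac zj
\end{equation}
satisfy Eq.~\eqref{eq:C}. Using $(FB')'=10\zeta^2+2\zeta-2\Lambda/3$, one finds that both sides of Eq.~\eqref{eq:B} equal $-\zeta'[2j^2(F+2\beta\zeta)+4z]$. We obtain the second-order intertwiner
\begin{equation}
T_*=-\frac1jH[V_c^-]+(\zeta+\beta)\partial_x+\frac j2(F+2\beta\zeta)-\frac12\zeta_x .
\label{eq:Tstar}
\end{equation}

The black holes with $|Q|=M$ are the extremal RN solution and the lukewarm RN--de Sitter solutions. At both ends of their exterior, $F=0$ and $\zeta=-\sqrt{\Lambda/3}$. The operator $T_*$ therefore multiplies $e^{sx}$ by the same factor $(s+j\beta)(s-j\sqrt{\Lambda/3})/j$ at both ends, and the two channels have equal transmission amplitudes.

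For $\Lambda=0$, the isospectrality of this pair was discovered by Onozawa \emph{et al.} \cite{Onozawa}. It is associated with the inversion $u\to1/M-u$ \cite{Destounis}, which remains a conformal isometry in the lukewarm case \cite{Brannlund}. The calculation above adds a local operator that is valid with a cosmological constant, and proves that no other pair of channels is ever intertwined.

\subsection{The general master function}
\label{sec:general}

The case $\tilde c=c$ above shows that a differential operator commuting with $H[V_c^-]$ is a polynomial in it, and hence has even order.

Let $V_0$ and $V$ both be equivalent to $V_c^-$, and let $R$ be an intertwiner from $V_c^-$ to $V_0$. Let $T_{\min}$ be a monic intertwiner from $V_0$ to $V$ of least order, and let $T$ be any intertwiner from $V_0$ to $V$. The operator $R^{\rm t}T_{\min}^{\rm t}TR$ commutes with $H[V_c^-]$, so the orders of $T$ and $T_{\min}$ differ by an even number $2k$. Subtracting a constant multiple of $T_{\min}H[V_0]^k$ lowers the order of $T$. By induction,
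\begin{equation}
T=T_{\min}\,P(H[V_0])
\label{eq:rankone}
\end{equation}
for a polynomial $P$. In particular, the \emph{minimal intertwiner} $T_{\min}$ is unique.

Intertwiners have the following standard description \cite{Crum,AS}. The kernel $\mathcal K$ of a monic intertwiner of order $N$ from $V_0$ is an $N$-dimensional space invariant under $H[V_0]$, and the Wronskian of a basis $\varphi_1,\dots,\varphi_N$ has no zeros. Conversely, every such space defines an intertwiner and a potential by
\begin{equation}
T\psi=\frac{\Wr(\varphi_1,\dots,\varphi_N,\psi)}{\Wr(\varphi_1,\dots,\varphi_N)},\qquad
V=V_0-2\partial_x^2\ln\Wr(\varphi_1,\dots,\varphi_N).
\label{eq:crum}
\end{equation}
By Eq.~\eqref{eq:rankone}, $T$ is minimal exactly when $\mathcal K$ does not contain two independent solutions at the same $z$. We then call $\mathcal K$ \emph{reduced}.

We now apply Eq.~\eqref{eq:rankone} to the operators in Eq.~\eqref{eq:T01} and replace $H[V_\alpha]$ by $-\partial_t^2$. This proves the necessity of the following form; its sufficiency is immediate from Eq.~\eqref{eq:int}.

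\medskip\noindent
\textbf{Result 1.} \emph{The master functions with potential $V$ are, on solutions of the linearized equations, exactly the finite nonempty sums
\begin{equation}
\Psi=\sum_\alpha P_\alpha(\partial_t)\,T_\alpha\psi_\alpha ,
\label{eq:general}
\end{equation}
where $V_\alpha\sim V$, the $P_\alpha$ are nonzero polynomials, and $T_\alpha$ is the minimal intertwiner from $V_\alpha$ to $V$. If $|Q|\ne M$, all terms belong to one channel. If $|Q|=M$, the only further possibility is that they belong to a pair \eqref{eq:pair}. The master potentials of a channel $c$ correspond one-to-one, through Eq.~\eqref{eq:crum} with $V_0=V_c^-$, to the reduced spaces $\mathcal K$.}
\medskip

The branches of Ref.~\cite{LZ} are one-term sums. In the standard branches $T_\alpha=1$ and $\deg P_\alpha\le1$, and in the Darboux branches $T_\alpha$ has order one. Solutions at $N$ distinct values of $z$ span a reduced space wherever their Wronskian is nonzero, so new potentials appear at every order $N$.

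\section{Darboux Transformations with Regular and Algebraic Potentials}
\label{sec:darboux}

\subsection{Globally regular potentials}

Let $V_0=V_c^\pm$. The potentials of the corresponding Darboux branch are the solutions of \cite{LS1,LZ}
\begin{equation}
\Big[\frac{(V+V_0)_x}{V-V_0}\Big]_x=V-V_0 .
\label{eq:ode}
\end{equation}
We call a solution \emph{globally regular} if it is real and continues analytically over the whole exterior.

As in Refs.~\cite{LS2,LZ}, put $2g=(V+V_0)_x/(V-V_0)$. Then $V=V_0+2g_x$ and $(V+V_0)_x=4gg_x$, which integrates to $g^2-g_x=V_0+z$. Writing $g=-\varphi_x/\varphi$, we see that the real solutions of Eq.~\eqref{eq:ode} are exactly
\begin{equation}
V=V_0-2\partial_x^2\ln|\varphi| ,
\label{eq:onestep}
\end{equation}
where $\varphi$ is a real solution at a real $z$. The potential determines $z$, and determines $\varphi$ up to a factor. It has a double pole at each zero of $\varphi$. For $z<0$ every $\varphi$ has zeros, by Sturm comparison, because $V_0\to0$ as $x\to-\infty$.

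For $z\ge0$ we use the positive functions $\rho^-=u$ and $\rho^+=1/\eta$, in the manner of the $S$-deformation argument \cite{KI}. On the exterior they satisfy
\begin{equation}
H[V_c^-]\rho^-=Fu(\mu^2+pu)>0,\qquad
H[V_c^+]\rho^+=2\sigma\rho^+_x=\frac{\mu^2LF}{\eta^2}>0 .
\label{eq:super}
\end{equation}
The first identity follows by substitution. The second holds because $1/\chi=e^{\sigma x}\rho^+$ is a solution at $\sigma^2$. With $\rho=\rho^\pm$ and $\varphi=\rho\theta$, the equation for $\varphi$ becomes
\begin{equation}
(\rho^2\theta_x)_x=\kappa\,\theta,\qquad \kappa=\rho\,(H[V_0]+z)\rho>0 .
\label{eq:theta}
\end{equation}

Let $\varphi_0=\rho\theta_0$ be the solution with $\theta_0=1$ and $\partial_x\theta_0=0$ at a fixed point. As a function of $X=\int dx/\rho^2$, $\theta_0$ is strictly convex with minimum $1$. It grows at least linearly toward any infinite end of the range of $X$. Hence $\int dx/\varphi_0^2=\int dX/\theta_0^2$ converges over the whole exterior $-\infty<x<x_\infty$. The general real solution at $z$ can thus be written as
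\begin{equation}
\varphi=\varphi_0\Big(a\int_{-\infty}^x\frac{dx}{\varphi_0^2}+b\int_x^{x_\infty}\frac{dx}{\varphi_0^2}\Big),\qquad (a,b)\ne(0,0).
\label{eq:ab}
\end{equation}
The bracket is monotone, and its limits at the two ends are $b$ and $a$ times the same positive number. So $\varphi$ has no zeros exactly when $ab\ge0$. This answers the question raised in Ref.~\cite{LZ}.

\medskip\noindent
\textbf{Result 2.} \emph{In each Darboux branch, the globally regular potentials form a two-parameter family. They are given by Eqs.~\eqref{eq:onestep} and \eqref{eq:ab} with $z\ge0$, $a,b\ge0$, and $a+b=1$.}
\medskip

Most of these potentials do not have the QNM spectrum of $V_0$. Let $\Lambda\ge0$, $z>0$, and $ab>0$. Then $1/\varphi$ is a square-integrable solution at $z$ for $V$, and it decays like $e^{-\sqrt z|x|}$. The function $e^{\sqrt z\,t}/\varphi$ is therefore an outgoing, exponentially growing solution of the new master equation. The original equation has no such mode, since Eq.~\eqref{eq:super} implies $H[V_0]\ge0$. This is the familiar insertion of a bound state \cite{DT}. It is an artifact of the choice of master function and does not signal an instability of the black hole.

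\subsection{Rational potentials from static perturbations}
\label{sec:static}

Let $\Lambda=0$ and $0<|Q|<M$. Static perturbations are known to be solvable in closed form in this case \cite{RaiSantoni}. We give a short derivation of the solution that we need.

Put $\Delta=r^2f$ and $\varphi=Z/r$. The equation at $z$ for $V_c^-$ becomes $\mathcal NZ=z\,r^5Z/\Delta$, where
\begin{align}
\mathcal NZ&=r(\Delta Z_r)_r-4\Delta Z_r-(\mu^2r+p)Z ,\\
\mathcal Nr^k&=(k-\ell-2)(k+\ell-1)\,r^{k+1}-\big[2Mk(k-4)+p\big]r^k+Q^2k(k-5)\,r^{k-1}.
\label{eq:Nk}
\end{align}
Thus $\mathcal N$ preserves the space of polynomials of degree at most $\ell+2$, and maps multiples of $r^5$ to multiples of $r^5$. The function $r\chi$ is analytic and nonzero at $r=0$, and $\mathcal N(r\chi)=O(r^5)$. Its Taylor polynomial of degree four is therefore a null vector of $\mathcal N$ modulo $r^5$. Since $\ell+2\ge4$, the determinant of $\mathcal N$ on the whole space vanishes.

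It follows that $\mathcal NZ_c=0$ for a nonzero polynomial $Z_c$. By Eq.~\eqref{eq:Nk}, its degree is exactly $\ell+2$, and its coefficients follow recursively from the leading one, which we set to $1$. For $\ell=2$,
\begin{equation}
Z_c=(r^2-Q^2)\Big(r^2-\frac p4\,r+Q^2\Big).
\end{equation}
We obtain rational solutions at $z=0$ for $V_c^\pm$, and from them two rational potentials:
\begin{equation}
\varphi^-=\frac{Z_c}{r},\qquad \varphi^+=(\partial_x+W)\varphi^-,\qquad
\widehat V_c^\pm=V_c^\pm-2\partial_x^2\ln|\varphi^\pm| .
\label{eq:hat}
\end{equation}

At $z=0$ both exponents at $r_+$ vanish. Hence $\varphi^-(r_+)\neq0$, and also $\varphi^+(r_+)=\sigma\varphi^-(r_+)\ne0$. In Eq.~\eqref{eq:theta}, the quantity $\rho^2\theta_x$ then starts from zero at the horizon, and $|\theta|$ increases outward. So $\varphi^\pm$ have no zeros for $r\ge r_+$, and $\widehat V_c^\pm$ are globally regular rational solutions of Eq.~\eqref{eq:ode}.

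These potentials vanish at the horizon. Since $\varphi^\pm$ grow like $r^{\ell+1}$, they decay like $(\ell+1)(\ell+2)/r^2$. They have the same transmission amplitudes as $V_c^\pm$, because $\varphi^\pm_x/\varphi^\pm$ tends to zero at both ends.

\subsection{Algebraic potentials}

We now show that there are generically no further algebraic master potentials at any order. We call the background \emph{generic} in either of two cases:
\begin{itemize}
\item[(a)] $Q^2/M^2$ and $\Lambda M^2$ are algebraically independent over $\mathbb Q$;
\item[(b)] $\Lambda=0$ and $Q^2/M^2$ is transcendental.
\end{itemize}
Condition (a) excludes countably many curves in the parameter plane. Condition (b) excludes countably many points on the line $\Lambda=0$. In case (a), $F$ has four simple complex zeros. In case (b), it has two simple zeros and a double zero at $u=0$. We denote the simple zeros by $u_i$. We call a solution $\varphi$ an \emph{algebraic seed} if $\varphi_x/\varphi$ is an algebraic function of $r$, and we count seeds up to a constant factor.

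\medskip\noindent
\emph{Step 1: Reduction to algebraic seeds.}
Let $V_0$ and $V$ be distinct algebraic potentials equivalent to $V_c^-$, and let $T$ be the minimal intertwiner from $V_0$ to $V$. Equation \eqref{eq:int} expresses the second derivatives of the coefficients of $T$ linearly through these coefficients and their first derivatives, over the differential field $\mathbb K=\mathbb C(r,V_0,V)$. The coefficients thus lie in a Picard--Vessiot extension of $\mathbb K$, which we realize by meromorphic germs at a point. An element of its differential Galois group maps $T$ to a monic intertwiner of the same order, which equals $T$ by the uniqueness proved in Sec.~\ref{sec:general}. The fixed field of this group is $\mathbb K$ \cite{vdPS}, so $T$ has algebraic coefficients.

The kernel of $T$ contains a solution $\varphi$ at some $z$. On solutions at this $z$, the operator $T$ acts as $A+B\partial_x$ with algebraic $A$ and $B$. They are not both zero, because the kernel is reduced. Hence $B\neq0$, and $w=\varphi_x/\varphi=-A/B$ is algebraic. On a subinterval, $T=T_1(\partial_x-w)$, where $T_1$ is an intertwiner of lower order from the algebraic potential $V_0-2w_x$ to $V$. By induction, every algebraic master potential of the channel $c$ is reached from $V_c^-$ by a chain of Darboux steps with algebraic seeds.

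\medskip\noindent
\emph{Step 2: Specialization of the parameters.}
Fix $\ell$ and choose units with $2M=1$, so that $Q^2=q(q-3)/(4\mu^2)$. We use $q$ and $\Lambda$ as parameters. Let $\Gamma$ be the family with $\Lambda=0$ and small $q\neq0$, with the roots of $Q^2u^2-u+1$ labeled so that, as $q\to0$,
\begin{equation}
u_1\to1,\qquad F'(u_1)\to-1,\qquad |u_2|\to\infty,\qquad |F'(u_2)|\to\infty .
\label{eq:Gamma}
\end{equation}
The limiting equation is that of the Maxwell field on the Schwarzschild background. We claim:
\begin{quote}
$(*)$ If a polynomial $\mathcal R(q,\Lambda,u_1,u_2)$ with rational coefficients vanishes for one generic background and one ordered pair of distinct simple zeros, then it vanishes on $\Gamma$.
\end{quote}

In case (a), the Galois group of $F$ over $\mathbb Q(q,\Lambda)$ is $S_4$. To see this, note that the critical values of $Q^2u^4-u^3+u^2$ tend to $0$, $4/27$, and $\infty$ as $q\to0$. They are therefore distinct for transcendental $q$. The monodromy of the zeros as $\Lambda$ varies is then transitive and generated by transpositions, so it is $S_4$. In case (b), the discriminant $1-q(q-3)/\mu^2$ of the quadratic is not a square in $\mathbb Q(q)$, so the Galois group exchanges the two simple zeros.

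In both cases $\mathcal R$ must vanish on every ordered pair. The elementary symmetric functions of its values on these pairs are rational functions of the parameters, with rational coefficients and with powers of $Q^2$ as denominators. They vanish at a generic point, and hence identically. This proves $(*)$.

Together with Eq.~\eqref{eq:Gamma} and $|\sigma|\to\infty$ on $\Gamma$, the claim shows that on a generic background
\begin{equation}
\frac{F'(u_i)}{F'(u_k)}\notin\mathbb Q\quad(i\neq k),\qquad \frac{\sigma}{F'(u_i)}\notin\mathbb Q .
\label{eq:irr}
\end{equation}

\medskip\noindent
\emph{Step 3: The form of an algebraic seed of $V_c^-$.}
Let $\varphi=e^{sx}y$ be an algebraic seed at $z=s^2$, and let $w=\varphi_x/\varphi$. In case (b) we assume for now that $s\ne0$. Equation \eqref{eq:y} has a regular singular point at each $u_i$, with exponents
\begin{equation}
0\qquad\text{and}\qquad \nu_i=\frac{2s}{F'(u_i)} .
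\end{equation}
It has another at $u=\infty$, with leading powers $u$ and $u^{-4}$.

The branches of $w$ correspond to a finite set of lines in the space of solutions, and the monodromy permutes these lines. If the exponent difference at a regular singular point is an integer or lies outside $\mathbb Q$, then the ratio of the eigenvalues of the local monodromy is $1$ or is not a root of unity. In either case every line with a finite orbit is fixed, so $w$ does not branch there. By Eq.~\eqref{eq:irr}, this applies to all the regular singular points except possibly one.

In case (b) there is also the irregular point $u=0$. There $F=O(u^2)$, and $w$ satisfies $w^2-Fw'=s^2+FU_c$. A Puiseux series solving this equation must start with $\pm s$. A lowest fractional power would survive in $w^2$ with nothing to cancel it, so none occurs. Choosing the sign of $s$ suitably, we find $w=s+O(u^2)$. Then $y'/y=(s-w)/F$ is regular, and $y$ is analytic at $u=0$.

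In both cases $w$ is an algebraic function with at most one branch point on the sphere, so it is rational. The local exponents now give
\begin{equation}
y=\Pi(u)\prod_{i\in J}\Big(1-\frac{u}{u_i}\Big)^{\nu_i},\qquad
\deg\Pi+\sum_{i\in J}\nu_i\in\{1,-4\}.
\label{eq:form}
\end{equation}
Here $\Pi$ is a polynomial, and $J$ labels the simple zeros of $F$ at which $y$ has a nonzero exponent. We may assume $|J|\le2$. This is automatic in case (b) and for $s=0$. Otherwise, changing the sign of $s$ replaces $J$ by its complement, because $e^{2sx}\propto\prod_i(u-u_i)^{-\nu_i}$ in case (a).

If $J$ is empty, then $y$ is a polynomial of degree one, and $\varphi\propto\chi$ by Sec.~\ref{sec:reduction}.

\medskip\noindent
\emph{Step 4: Exclusion of nonempty $J$.}
Suppose that $J=\{1\}$ or $J=\{1,2\}$. The sum $S=\sum_{i\in J}1/F'(u_i)$ is nonzero by Eq.~\eqref{eq:irr}. By Eq.~\eqref{eq:form}, the number $n=-\sum_{i\in J}\nu_i$ is an integer, and
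\begin{equation}
s=-\frac{n}{2S},\qquad \deg\Pi\le n+1 .
\end{equation}
With $n$ fixed, Eq.~\eqref{eq:y} becomes a finite homogeneous linear system for the coefficients of $\Pi$. Its entries are rational functions of $q,\Lambda,u_1,u_2$ with rational coefficients, and they are regular on $\Gamma$. A nonzero solution exists exactly when certain minors vanish. By $(*)$, a nonzero solution therefore exists at every point of $\Gamma$.

Normalize the coefficient vector of $\Pi$ to unit length, and let $q\to0$ along a sequence on which it converges. By Eq.~\eqref{eq:Gamma}, we have $2s\to n$ and $\nu_1\to-n$. The factor with $i=2$, if present, tends to $1$ locally uniformly. In the limit we obtain a nonzero rational function $y_0=\Pi_0(u)(1-u)^{-n}$, which is $O(u)$ at infinity and satisfies
\begin{equation}
\big(u^2(1-u)y_0'\big)'-ny_0'-Ly_0=0 .
\label{eq:limit}
\end{equation}
Its expansion $y_0=\sum_{k\le1}a_ku^k$ at infinity obeys
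\begin{equation}
\big[k(k+1)-L\big]a_k-(k^2-1)a_{k-1}-n(k+1)a_{k+1}=0 .
\end{equation}
The cases $k=2$, $k=-1$, and $k=0$ give in turn $a_1=0$, $a_{-1}=0$, and $a_0=0$. Hence $y_0=O(u^{-2})$, which forces $n\ge2$.

Multiply Eq.~\eqref{eq:limit} by $\bar y_0$, integrate over $u\le0$, and take the real part. The boundary terms at infinity vanish, and we obtain
\begin{equation}
\int_{-\infty}^0\Big[u^2(1-u)|y_0'|^2+L|y_0|^2\Big]du+\frac n2\,|y_0(0)|^2=0 .
\end{equation}
Every term is nonnegative, so $y_0=0$, a contradiction. Thus $\chi$ is the only algebraic seed of $V_c^-$, apart from seeds at $z=0$ in case (b).

\medskip\noindent
\emph{Step 5: Closure of the list.}
A Darboux step with an algebraic seed at $z_0$ gives a bijection between algebraic seeds at every $z\ne z_0$. Indeed, $D$ and $D^{\rm t}$ multiply such a seed by an algebraic function. It remains to examine $z=\sigma^2$ and, in case (b), $z=0$.

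At $z=\sigma^2$, the potential $V_c^+$ has the algebraic seed $1/\chi$. By Eq.~\eqref{eq:newsol}, a second one would require a primitive $\int\chi^2dx=e^{-2\sigma x}Y$ with $Y$ algebraic, that is,
\begin{equation}
FY'+2\sigma Y=-\eta^2 .
\end{equation}
Averaging over the branches of $Y$ gives a rational solution. It has no pole where $F\ne0$, and none at a double zero of $F$. A pole of order $k$ at $u_i$ would require $kF'(u_i)=2\sigma$, contrary to Eq.~\eqref{eq:irr}. So $Y$ is a polynomial. The left side is then constant or has degree at least four, while the right side has degree two. Hence there is no second seed.

In case (a), each of $V_c^\pm$ therefore has exactly one algebraic seed, and it leads to the other potential.

In case (b), the potentials $V_c^\pm$ and $\widehat V_c^\pm$ have the algebraic seeds $\varphi^\pm$ and $1/\varphi^\pm$, respectively, at $z=0$. A second seed at $z=0$ would make $\int(\varphi^\pm)^{-2}dx$ or $\int(\varphi^\pm)^2dx$ algebraic. Both integrals have a logarithm at $r_+$, because $\varphi^\pm(r_+)\neq0$. Each of the four potentials thus has exactly two algebraic seeds, one at $\sigma^2$ and one at $0$. Since $\Wr(\chi,\varphi^-)=\chi\varphi^+$, Eq.~\eqref{eq:crum} shows that the two steps commute. They form the closed square
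\begin{equation}
\begin{array}{ccc}
V_c^- & \overset{\sigma^2}{\longleftrightarrow} & V_c^+\\[3pt]
{\scriptstyle0}\big\updownarrow & & \big\updownarrow{\scriptstyle0}\\[3pt]
\widehat V_c^- & \overset{\sigma^2}{\longleftrightarrow} & \widehat V_c^+
\end{array}
\end{equation}
in which each arrow is labeled by its value of $z$.

These potentials are distinct, because they correspond to distinct reduced spaces. The two channels of a given multipole share no potential, by Sec.~\ref{sec:channels}. Together with Step 1, this proves our last result.

\medskip\noindent
\textbf{Result 3.} \emph{On a generic background, the master potentials of a channel $c$ that are algebraic in $r$, at any derivative order, are exactly $V_c^\pm$ in case (a), and exactly $V_c^\pm$ and $\widehat V_c^\pm$ in case (b). Each multipole $\ell\ge2$ therefore has four algebraic master potentials in case (a) and eight in case (b). All of them are rational and regular on the exterior.}
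\medskip

Some restriction on the parameters is necessary. For $|Q|=M$ and $\Lambda>0$, the operator \eqref{eq:Tstar} makes $V_{\tilde c}^-$ a third rational potential of the channel $c$.

\section{Conclusions}
\label{sec:concl}

We have classified the master functions of a charged black hole with cosmological constant for $\ell\ge2$, with no restriction on the gauge, the derivative order, or the harmonics and parities that are combined. They are given by Eq.~\eqref{eq:general}, and the branches of Liu and Zeng are the lowest members of this family. Different channels never share a master equation unless $|Q|=M$. In that case the operator \eqref{eq:Tstar} joins the electromagnetic multipole $\ell$ to the gravitational multipole $\ell+1$.

Regularity does not single out the classical potentials. Each Darboux branch contains a two-parameter family of globally regular potentials, and for $\Lambda\ge0$ every interior member of this family has a spurious growing mode. Algebraic dependence on $r$ is much more restrictive. On a generic background with $\Lambda\ne0$ it leaves only the Zerilli-Moncrief potentials. For $\Lambda=0$ it also admits their static partners \eqref{eq:hat}, and nothing else.

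Results 1 and 2 hold for every background considered here, and the potentials \eqref{eq:hat} exist for all $0<|Q|<M$ when $\Lambda=0$. Genericity is used only for the completeness of the list in Result 3. We have not determined the algebraic potentials at the excluded parameter values.

\end{document}
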